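\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\lead}{\mathsf{lead}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{How Large a Majority Can Be Subverted in a Social Network?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the agents of a social network imitate their neighbors, the alternative that most of them initially prefer may end up losing. Auletta, Caragiannis, Ferraioli, Galdi and Persiano proved that, under sequential majority dynamics, this can happen in every graph that is neither edgeless nor almost a clique. The majority that they subvert leads by one or two votes.

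We ask how large the lead can be. For every $k\le\sqrt n$ we characterize, up to constant factors, the $n$-node graphs in which a lead of $k$ can be subverted: they are those with $k$ non-isolated nodes that have at least $k$ non-neighbors each. Beyond $\sqrt n$ the degrees no longer determine the answer, and we give a characterization by a parameter that does not involve the dynamics. Every graph with no isolated node and average degree $d\le n/4$ allows a lead of order $n/d^{1/3}$ to be subverted, and this order is optimal. Finally, if all degrees are of order $d$ and $1\ll d\ll n$, then a minority that trails by $\Omega(n/d^{1/3})$ can convert all but $o(n)$ agents.
\end{abstract}

\section{Introduction}
A population that has to choose between two technologies rarely does so by a secret ballot. People see what their friends have chosen, and many of them revise their own choice in order to conform. A basic model of this behavior is the \emph{majority dynamics}. The agents are the nodes of a graph and, one at a time, an agent who disagrees with more than half of her neighbors changes her preference. The process stops when no such agent is left. One would like the final outcome to reflect the initial majority.

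When the initial preferences are random, there are positive results of this kind for well-connected networks~\cite{MNT}. The worst case looks different. Auletta et al.~\cite{ACFGP} let an adversary choose both the initial minority and the order of the updates. They proved that the adversary can subvert the majority in every graph outside an explicit list, which consists of the edgeless graphs and four families of cliques and near-cliques.

The minority in their theorem has $\lfloor (n-1)/2\rfloor$ of the $n$ agents. The theorem is therefore compatible with a reassuring picture, in which a well-designed network errs only when the population is split almost exactly in half. The same paper asks for a description of the graphs in which larger majorities can be subverted. We give such a description, up to constant factors in the lead. It shows that the reassuring picture is correct only for networks that are close to edgeless or close to complete.

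\smallskip\noindent\textit{Overview of our contribution.}
Let $\mu(G)$ be the largest lead, that is, the largest difference between the sizes of the majority and the minority, that can be subverted in $G$. The main theorem of~\cite{ACFGP} determines when $\mu(G)\ge1$.

In Section~\ref{sec:char} we bound $\mu(G)$ from below in terms of the degrees of an arbitrary graph (Theorem~\ref{thm:main}). Two consequences are as follows. Let $\rho(G)$ be the largest $k\ge 0$ such that at least $k$ non-isolated nodes have at least $k$ non-neighbors each. Then, for an absolute constant $c>0$,
\[
c\,\min\{\rho(G),\lfloor\sqrt n\rfloor\}-5\ \le\ \mu(G)\ \le\ 3\rho(G).
\]
Moreover, if $G$ has no isolated node and has average degree $d\le n/4$, then
\[
\mu(G)=\Omega\bigl(n/d^{1/3}\bigr).
\]
For these graphs the guaranteed lead thus grows from one or two to at least order $n^{2/3}$, and to order $n$ when the average degree is bounded.

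In Section~\ref{sec:large} we show that Theorem~\ref{thm:main} gives the right order of the minimum of $\mu$ over $d$-regular graphs for every $1\le d\le n-3$ (Theorem~\ref{thm:regular}). We also show that no characterization by degrees extends past order $\sqrt n$. We then characterize leads of every size (Theorem~\ref{thm:swing}): up to constant factors, a lead of $k$ can be subverted if and only if, in some profile with lead $k$, there are $k$ members of the majority who already wish to switch. This answers the question of~\cite{ACFGP} in an approximate form.

In Section~\ref{sec:cons} we strengthen the conclusion for graphs whose degrees are all within a constant factor of a large number $d$. There, $n/2-\Omega(n/d^{1/3})$ agents can convert all but $O(n/d^{1/3}+d)$ agents (Theorem~\ref{thm:cons}). They can convert everybody if the average overlap between the neighborhoods of adjacent nodes is bounded away from one. As a corollary, the smallest set that can force consensus in a random $d$-regular graph has size $n/2-\Theta(n/d^{1/3})$.

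Our proofs do not use minimum bisections, the main tool of~\cite{ACFGP}. Instead, the symmetry between the two alternatives turns a temporary reversal of the majority into a permanent one. We have not optimized the constants. Also, our adversary schedules the whole sequence of updates, as the definition in~\cite{ACFGP} allows; for the smallest lead, that paper shows that scheduling two updates is enough.

\smallskip\noindent\textit{Related work.}
The characterization of~\cite{ACFGP} was extended in~\cite{ACFGP2} to agents with different levels of stubbornness, still for a lead of one. That paper also proves, in its model, NP-hardness for leads that are a small constant fraction of $n$. Auletta, Ferraioli and Greco~\cite{AFG} strengthened the outcome in a different direction. They showed that about half of the agents suffice to reach consensus in a connected graph, and that the corresponding question for smaller sets is NP-hard. Closely related bounds for dynamic monopolies are due to Ackerman, Ben-Zwi and Wolfovitz~\cite{ABW} and to Khoshkhah, Soltani and Zaker~\cite{KSZ}. We use their method of reading off the initial set from an ordering of the nodes. For regular graphs of large degree, these general bounds do not go below $\lfloor n/2\rfloor$. Guggiola and Semerjian~\cite{GS} give predictions, based on the cavity method, for the smallest such sets in random regular graphs of fixed degree.

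For simultaneous updates, Berger~\cite{Berger} constructed arbitrarily large graphs that a constant number of agents can take over. Zehmakan~\cite{Z} showed that expanders resist adversarial minorities, and that taking over a binomial random graph of expected degree $d$ requires $n/2-O(n/\sqrt d)$ agents. The exponent in our sequential setting is $1/3$ instead. When the initial profile is independent of a random graph, small leads tend to be amplified; see~\cite{TV,GoS}.

The parameter in Theorem~\ref{thm:swing} is a quantitative form of the \emph{majority illusion}~\cite{LYW,VCG}, in which agents see the global minority as a local majority. Several standard techniques enter our proofs, and we credit them where they are used.

\smallskip\noindent\textit{Preliminaries.}
Let $G=(V,E)$ be a simple graph with $n$ nodes. We write $N(v)$ for the neighborhood of $v$ and $W(v,X)=|N(v)\cap X|$. A node $v$ has $n-1-\deg(v)$ \emph{non-neighbors}. The number of edges leaving $X$ is $\partial X$. For $y\in\mathbb R^V$ we write $y(X)=\sum_{w\in X}y_w$, and $\one_X$ is the indicator vector of $X$.

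We identify a \emph{profile} with the set $S$ of nodes that prefer $1$; the other nodes prefer $0$. Its \emph{lead} is $\lead(S)=n-2|S|$, the margin in favor of $0$. A node is \emph{unhappy} if more than half of its neighbors disagree with it. An \emph{update} changes the preference of one unhappy node, and a profile with no unhappy node is \emph{stable}. Every update decreases $\partial S$, so every maximal sequence of updates ends in a stable profile. We call $S$ \emph{winning} if some sequence of updates leads from $S$ to a stable profile of size at least $n/2$. This is the winning condition of~\cite{ACFGP}. We set
\[
\mu(G)=\max\{\lead(S): S\text{ is winning}\}.
\]
The \emph{closure} $\cl(S)$ is the smallest set $X\supseteq S$ such that $W(v,X)\le\deg(v)/2$ for all $v\notin X$. It is reached from $S$ by performing updates from $0$ to $1$ for as long as possible.

\section{Characterizing the Graphs That Resist a Given Lead}\label{sec:char}
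The following definition describes the obstructions to subverting a lead of order $k$.

\begin{definition}
For an integer $k\ge1$, a graph is \emph{$k$-forbidden} if fewer than $k$ of its non-isolated nodes have at least $k$ non-neighbors.
\end{definition}

The $1$-forbidden graphs are the edgeless graphs and the cliques. We first prove the easy direction.

\begin{theorem}\label{thm:easy}
If $G$ is $k$-forbidden, then $\mu(G)\le 3k-3$.
\end{theorem}
\begin{proof}
Let $S$ be winning with lead $\ell\ge1$, and fix a sequence of updates that witnesses this. At least $\lceil\ell/2\rceil$ nodes outside $S$ adopt $1$ at some time. Call them the \emph{converts} and list them as $v_1,v_2,\dots$ in order of first adoption. Just before $v_j$ first adopts $1$, the profile is contained in $X_j=S\cup\{v_1,\dots,v_{j-1}\}$. Hence
\begin{equation}\label{eq:convert}
W(v_j,X_j)>\deg(v_j)/2 .
\end{equation}
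So $v_j$ is not isolated, and it has at most $|X_j|-1$ neighbors among the $n-|X_j|-1$ other nodes outside $X_j$. Therefore
\begin{equation}\label{eq:codeg}
n-1-\deg(v_j)\ \ge\ n-2|X_j|\ =\ \ell-2(j-1).
\end{equation}
If $\ell\ge3k-2$, then $v_1,\dots,v_k$ exist and have at least $k$ non-neighbors each, so $G$ is not $k$-forbidden.
\end{proof}

For the other direction, define
\[
f_n(d)=\begin{cases}
0,& d=0;\\
n/d^{1/3},& 1\le d\le n/2;\\
\min\{D,(nD)^{1/3}\},& d>n/2,\text{ where }D=n-1-d.
\end{cases}
\]
Our main theorem is the following. Throughout the paper, $c=2^{-24}$.

\begin{theorem}\label{thm:main}
If at least $k$ nodes $v$ of $G$ satisfy $f_n(\deg(v))\ge k$, then $\mu(G)\ge ck-5$.
\end{theorem}

\begin{cor}\label{cor:main}
\textup{(a)} If $k\le\sqrt n$ and $G$ is not $k$-forbidden, then $\mu(G)\ge ck-5$.

\textup{(b)} If $G$ has no isolated node and has average degree $d\le n/4$, then $\mu(G)\ge cn/(2d^{1/3})-6$.
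\end{cor}
\begin{proof}
(a) A non-isolated node $v$ with at least $k$ non-neighbors has $f_n(\deg(v))\ge\min\{n^{2/3},k,(nk)^{1/3}\}=k$.
(b) At least $n/2$ nodes have degree between $1$ and $2d\le n/2$. Take $k=\lfloor n/(2d^{1/3})\rfloor$.
\end{proof}

Theorem~\ref{thm:easy} and part (a) give the bounds in terms of $\rho(G)$ stated in the introduction. The rest of this section proves Theorem~\ref{thm:main}.

\subsection{The Swing Number}
\begin{definition}
The \emph{swing number} $\sigma(G)$ is the largest integer $k\ge0$ for which there is a set $S$ with $\lead(S)\ge k$ such that at least $k$ nodes $v\notin S$ have $W(v,S)>\deg(v)/2$.
\end{definition}

This definition places no condition on the nodes of $S$, which may all be unhappy. The next lemma shows that none is needed.

\begin{lemma}\label{lem:sym}
For every graph, $\mu(G)\ge\sigma(G)-1$.
\end{lemma}
\begin{proof}
For every set $X$, at least one of $X$ and $V\setminus X$ is winning. Indeed, if a sequence of updates leads from $X$ to a stable profile $Z$, then updating the same nodes in the same order leads from $V\setminus X$ to the stable profile $V\setminus Z$. Taking $|X|=\lfloor n/2\rfloor$ settles the case $\sigma(G)=0$.

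Otherwise, let $k\in\{\sigma(G)-1,\sigma(G)\}$ have the parity of $n$. Take $S$ with $\lead(S)\ge k$ and a set $F$ of $k$ unhappy nodes outside $S$. Add nodes of $V\setminus F$ to $S$ until $|S|=(n-k)/2$. The nodes of $F$ can still be updated one after the other, so $X=S\cup F$ is reachable from $S$. If $X$ is winning, so is $S$. If not, $V\setminus X$ is winning. Both $S$ and $V\setminus X$ have lead $k$.
\end{proof}

For odd $n$ this argument already recovers the characterization of~\cite{ACFGP}. A graph that is neither edgeless nor a clique has a node of some degree $d$ with $1\le d\le n-2$. Any $\lfloor d/2\rfloor+1$ of its neighbors show that $\sigma(G)\ge1$, and then $k\ge1$ in the proof above.

\subsection{Fractional Profiles}
To bound $\sigma(G)$ it suffices to find a fractional profile. We round it by passing to a vertex of a polytope, as in Beck and Fiala~\cite{BF}, and then rounding at random. We use a theorem of Jogdeo and Samuels~\cite{JS}: if a sum of independent Bernoulli variables has an integer mean, then this mean is a median. By lowering the success probabilities, it follows that every such sum $Y$ satisfies $\Pr[Y\ge\lfloor\E Y\rfloor]\ge1/2$.

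\begin{lemma}\label{lem:round}
Let $F\subseteq V$ and $p\in[0,1]^V$ satisfy $p(V)\le n/2-|F|$. Suppose that every $v\in F$ has $p_v\le3/4$ and $p(N(v))\ge\deg(v)/2+1$. Then $\sigma(G)\ge|F|/8-3$.
\end{lemma}
\begin{proof}
Let $k=|F|$; we may assume $k>24$. Consider the polytope of vectors $q\in[0,1]^V$ such that $q(V)=p(V)$ and, for all $v\in F$, $q_v=p_v$ and $q(N(v))=p(N(v))$. It contains $p$. Let $q$ be one of its vertices. As there are $2k+1$ equations, $q$ has at most $2k+1\le 3k$ non-integer coordinates.

Put each node $w$ in $S$ independently with probability $q_w$. Then $|S|$ has mean at most $n/2-k$ and variance at most $3k/4$. By Chebyshev's inequality, $\Pr[\lead(S)<k]\le3/k$. For $v\in F$, the events $v\notin S$ and $W(v,S)>\deg(v)/2$ are independent, and their probabilities are at least $1/4$ and $1/2$. Let $M\le k$ count the nodes of $F$ for which both occur. Then $\E M\ge k/8$, and outcomes with $\lead(S)<k$ contribute at most $3$ to this mean. Hence some outcome has $\lead(S)\ge k\ge M\ge k/8-3$.
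\end{proof}

\subsection{Biasing Many Neighborhoods at Once}
The next lemma is a variant of the random-signs argument for ``unbalancing lights''; see~\cite{AS}. We will use it again in Section~\ref{sec:cons}.

\begin{lemma}\label{lem:signs}
Let $a_1,\dots,a_m\in\mathbb R^V$ be non-negative vectors with $\sum_i a_i(w)^2\le1/16$ for every $w$. There is a random vector $z\in[-1,1]^V$ such that, for every $i$ and every $b\in\mathbb R^V$ that is non-negative on the support of $a_i$,
\[
\Pr\bigl[\langle b,z\rangle\ge\langle b,a_i\rangle/2\bigr]\ge1/8 .
\]
\end{lemma}
\begin{proof}
Let $\xi_1,\dots,\xi_m$ be independent uniform signs, and let $z_w$ be the point of $[-1,1]$ nearest to $\sum_j\xi_ja_j(w)$. Fix $i$ and $b$. Call $w$ \emph{central} if $|\sum_{j\ne i}\xi_ja_j(w)|\le1/2$. By Chebyshev's inequality, each node is central with probability at least $3/4$. Give $w$ the weight $b_wa_i(w)\ge0$. By Markov's inequality, with probability at least $1/2$ the central nodes carry at least half of the total weight $\langle b,a_i\rangle$.

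Fix signs $\xi_j$, $j\neq i$, for which this happens, and change $\xi_i$ from $-1$ to $1$. Coordinates of $z$ outside the support of $a_i$ do not change, and no coordinate decreases. Since $a_i(w)\le1/4$, each central coordinate increases by exactly $2a_i(w)$. Thus $\langle b,z\rangle$ increases by at least $\langle b,a_i\rangle$, and $|\langle b,z\rangle|\ge\langle b,a_i\rangle/2$ for at least one value of $\xi_i$. This last inequality therefore has probability at least $1/4$. The lemma follows because $z$ and $-z$ have the same distribution.
\end{proof}

\begin{lemma}\label{lem:bias}
Let $R_1,\dots,R_m\subseteq V$ have sizes $1\le r_i\le n/2$. There is $y\in[-1,1]^V$ with $y(V)=0$ such that, for at least $m/16$ indices $i$,
\[
y(R_i)\ge2^{-7}\min\bigl\{r_i,\sqrt{r_in/m}\bigr\}.
\]
\end{lemma}
\begin{proof}
Let $s_w=\sum_{i:\,w\in R_i}1/r_i$ and $H=\{w:s_w>4m/n\}$. Since $\sum_ws_w=m$, we have $|H|\le n/4$. If $|R_i\cap H|\ge r_i/2$ for at least $m/2$ indices, take $y=\one_H-(|H|/n)\one_V$. Then $y(R_i)\ge r_i/4$ for those indices.

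Otherwise, at least $m/2$ indices have $|R_i\setminus H|\ge r_i/2$. Apply Lemma~\ref{lem:signs} to the vectors
\[
a_i=\frac18\sqrt{\frac{n}{mr_i}}\;\one_{R_i\setminus H},
\]
which satisfy its hypothesis by the definition of $H$. Set $y=\frac12\bigl(z-(z(V)/n)\one_V\bigr)$ and $b_i=\one_{R_i}-(r_i/n)\one_V$, so that $y(R_i)=\langle b_i,z\rangle/2$. We have $b_i\ge1/2$ on $R_i$. Hence each of the indices above has $\langle b_i,a_i\rangle\ge2^{-5}\sqrt{r_in/m}$, and satisfies the required inequality with probability at least $1/8$. Choose an outcome in which the number of such indices is at least its mean.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:sym}, it is enough to prove the following.

\begin{prop}\label{prop:degree}
If at least $k$ nodes $v$ satisfy $f_n(\deg(v))\ge k$, then $\sigma(G)\ge ck-4$.
\end{prop}
\begin{proof}
Let $m=\lfloor2^{-13}k\rfloor$. We may assume $m\ge1$, and it suffices to show $\sigma(G)\ge2^{-11}m-3$. The given nodes are not isolated, and one of the three degree ranges below contains a set $F$ of $m$ of them.

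\smallskip\noindent\emph{Degrees less than $2^{11}$.}
The set $F$ contains an independent set $I$ of size at least $2^{-11}m$. Let $S$ be the union of the neighborhoods of the nodes of $I$. Then $|S|\le2^{11}m\le n/4$, so $\lead(S)\ge m$. Every node of $I$ lies outside $S$ and has all its neighbors in $S$. Thus $\sigma(G)\ge|I|$.

\smallskip\noindent\emph{Degrees between $2^{11}$ and $n/2$.}
Apply Lemma~\ref{lem:bias} to the neighborhoods of the nodes of $F$, and let $F'$ be the set of at least $m/16$ nodes for which its conclusion holds. Put
\[
p_w=\frac12+\frac{y_w}{8}-\frac mn .
\]
Then $0\le p_w\le3/4$ and $p(V)=n/2-m$. Let $v\in F'$ have degree $d$, and let $B=\min\{d,\sqrt{dn/m}\}$. Note that $B\ge2^{11}$. The hypothesis says that $d\le(n/k)^3$, so
\[
\frac{md}{n}\le2^{-13}d\qquad\text{and}\qquad
\frac{md}{n}=\sqrt{\frac{dm^3}{n^3}}\sqrt{\frac{dn}{m}}\le2^{-13}\sqrt{\frac{dn}{m}} .
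\]
Hence $p(N(v))\ge d/2+2^{-10}B-2^{-13}B\ge d/2+1$. Lemma~\ref{lem:round}, applied to $F'$, gives $\sigma(G)\ge2^{-7}m-3$.

\smallskip\noindent\emph{Degrees greater than $n/2$.}
Apply Lemma~\ref{lem:bias} to the sets $R_v$ of non-neighbors of the nodes $v\in F$, and define $F'$ as before. This time put $p_w=1/2-y_w/8-m/n$. For $v\in F'$ and $D=|R_v|$, the hypothesis gives $D\ge k$ and $nD\ge k^3$. So $\min\{D,\sqrt{Dn/m}\}\ge k\ge2^{13}m$, and $y(R_v)\ge 64m$. Since $y(N(v))=-y(R_v)-y_v$, we get
\[
p(N(v))\ge\frac{\deg(v)}2+8m-\frac18-m\ge\frac{\deg(v)}2+1 .
\]
Lemma~\ref{lem:round} again gives $\sigma(G)\ge2^{-7}m-3$.
\end{proof}

\section{Characterization for Larger Leads}\label{sec:large}
We first show that the function $f_n$ in Theorem~\ref{thm:main} and the range $k\le\sqrt n$ in Corollary~\ref{cor:main} are optimal up to constants. We then prove a converse of Lemma~\ref{lem:sym}.

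\subsection{Regular Graphs}
Let $A$ be the adjacency matrix of $G$, let $J$ be the all-ones matrix, and let $\|\cdot\|$ be the operator norm. The next lemma is the usual expander mixing argument, applied halfway through the campaign.

\begin{lemma}\label{lem:spec}
If $\theta>0$ and $\|A-\theta J\|\le\lambda$, then $\mu(G)\le(16n\lambda^2/\theta^2)^{1/3}$.
\end{lemma}
\begin{proof}
Let $S$ be winning with lead $\ell\ge1$, and let $k=\lceil\ell/4\rceil$. In the notation of the proof of Theorem~\ref{thm:easy}, $\lead(X_k)\ge\ell/2$. Let $x$ be $1$ on $X_k$ and $-1$ elsewhere. Every coordinate of $Jx$ is at most $-\ell/2$. By~\eqref{eq:convert}, $Ax$ is positive at $v_1,\dots,v_k$. Hence $k(\theta\ell/2)^2\le\|(A-\theta J)x\|_2^2\le\lambda^2n$.
\end{proof}

We use the following result of Cook, Goldstein and Johnson~\cite{CGJ} and Tikhomirov and Youssef~\cite{TY}. There is an absolute constant $L$ such that, for $1\le d\le n/2$ with $nd$ even, a uniformly random $d$-regular graph satisfies
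\begin{equation}\label{eq:gap}
\|A-(d/n)J\|\le L\sqrt d
\end{equation}
with probability tending to $1$ as $n\to\infty$. After increasing $L$ to cover small $n$, such a graph exists for all these $n$ and $d$.

\begin{theorem}\label{thm:regular}
Let $1\le d\le n-3$ with $nd$ even. The minimum of $\mu(G)$ over all $d$-regular graphs with $n$ nodes is $\Theta(f_n(d))$, with absolute implied constants.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} gives $\mu(G)\ge c\lfloor f_n(d)\rfloor-5$. By~\cite{ACFGP}, a graph with an edge and with at least two nodes of degree less than $n-2$ has $\mu(G)\ge1$. Together these give the lower bound.

For $d\le n/2$, the upper bound follows from~\eqref{eq:gap} and Lemma~\ref{lem:spec} with $\theta=d/n$. For $d>n/2$, let $D=n-1-d$ and take the complement of a $D$-regular graph that satisfies~\eqref{eq:gap}. It has $\|A-(1-D/n)J\|\le L\sqrt D+1$, so Lemma~\ref{lem:spec} gives $\mu(G)=O((nD)^{1/3})$. Also $\mu(G)\le D$, by~\eqref{eq:codeg} with $j=1$.
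\end{proof}

Now consider a complete multipartite graph with at least three parts, each of size $D+1$. It is regular of degree $d=n-1-D>n/2$. Any $\lfloor d/2\rfloor+1$ nodes outside one part make that whole part unhappy, so $\sigma\ge D-1$ and $\mu\ge D-2$. By Theorem~\ref{thm:regular}, another graph with the same degrees has $\mu=O((nD)^{1/3})$, which is $o(D)$ when $D/\sqrt n\to\infty$. Thus the degrees do not determine the order of $\mu$ beyond $\sqrt n$.

\subsection{Arbitrary Graphs}
\begin{theorem}\label{thm:swing}
There is an absolute constant $C$ such that every graph satisfies
\[
\sigma(G)-1\le\mu(G)\le C(\sigma(G)+1).
\]
\end{theorem}
\begin{proof}
The first inequality is Lemma~\ref{lem:sym}. For the second, let $k=\lfloor\mu(G)/54\rfloor$ and $\delta=k/n\le1/54$. We may assume $k\ge2$, and it suffices to show $\sigma(G)\ge ck/3-4$. Take a winning set $S$ with $|S|\le n/2-27k$. Let $F$ consist of its first $k$ converts, and let $X=S\cup F$. By~\eqref{eq:convert}, $W(v,X)>\deg(v)/2$ for every $v\in F$. Some set $F'\subseteq F$ of $\lceil k/3\rceil$ nodes lies in one of the following three classes.

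\smallskip\noindent\emph{Nodes with $\delta\deg(v)\le1$.}
These have $1\le\deg(v)\le n/k\le n/2$, and so $f_n(\deg(v))\ge k$. Proposition~\ref{prop:degree} gives $\sigma(G)\ge ck/3-4$.

\smallskip\noindent\emph{Nodes with $\delta\deg(v)>1$ and $W(v,F)\le12\delta\deg(v)$.}
Let $p$ be $1$ on $S$, $0$ on $F$, and $26\delta$ elsewhere. Then $p(V)\le n/2-k$, and for $v\in F'$,
\[
p(N(v))=26\delta\deg(v)+(1-26\delta)W(v,X)-W(v,F)\ge\Bigl(\frac12+\delta\Bigr)\deg(v).
\]
Lemma~\ref{lem:round}, applied to $F'$, gives $\sigma(G)\ge k/24-3$.

\smallskip\noindent\emph{Nodes with $\delta\deg(v)>1$ and $W(v,F)>12\delta\deg(v)$.}
Let $p=(\frac12-2\delta)\one_V+\frac14\one_F$. Again $p(V)\le n/2-k$, and $p(N(v))\ge(\frac12+\delta)\deg(v)$ for $v\in F'$. Lemma~\ref{lem:round} gives the same bound.
\end{proof}

\section{Reaching Almost All Agents}\label{sec:cons}
In general a minority cannot be guaranteed more than half of the nodes. A clique is unanimous in every stable profile, and it can end at $1$ only if at least half of its nodes start at $1$. So, in two disjoint cliques of the same odd size, a minority wins at most one. We now show that much more is possible when the degrees are comparable, large, and small relative to $n$.

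\begin{theorem}\label{thm:cons}
For every $K\ge1$ there are $c_K,d_K>0$ with the following property. If $d\ge d_K$ and all degrees of $G$ lie in $[d,Kd]$, then from some profile of size at most $n/2-c_Kn/d^{1/3}$ one can reach a stable profile of size at least $n-n/d^{1/3}-3Kd$.
\end{theorem}

By Theorem~\ref{thm:regular}, a lead of larger order cannot always be subverted at all. The number of unconverted nodes is also of optimal order. Indeed, in a disjoint union of cliques of size $d+1$, the observation above shows that a lead $\ell\ge1$ leaves at least $\max\{\ell,d+1\}$ nodes at $0$.

Define the \emph{overlap} of an edge $uv$ as
\[
\omega(uv)=\frac{|N(u)\cap N(v)|}{\max\{\deg(u),\deg(v)\}} .
\]
We distinguish two cases according to the average overlap of the edges, in the spirit of the sparse--dense dichotomy in graph coloring~\cite{Reed}. Throughout this section $\delta=d^{-1/3}$.

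\subsection{Graphs with Small Overlap}
\begin{prop}\label{prop:sparse}
For all $K\ge1$ and $0<\eps\le1$ there are $c',d'>0$ with the following property. If $d\ge d'$, all degrees of $G$ lie in $[d,Kd]$, and the average overlap is at most $1-\eps$, then there is a set $S$ with $\cl(S)=V$ and $|S|\le n/2-c'n/d^{1/3}$.
\end{prop}

Fix such a graph. In this subsection, implied constants depend only on $K$ and $\eps$, and $d$ is sufficiently large in terms of them. Put $\beta=\eps\delta/(256K)$. For $z\in\mathbb R^V$, let $\bar z(v)=z(N(v))/\deg(v)$.

\begin{lemma}\label{lem:slope}
There are $z\in[-1,1]^V$ and a set $U$ of at least $\eps n/(128K)$ nodes such that, for every $u\in U$, the set $B_u=\{v\in N(u):\bar z(v)\ge\bar z(u)+\beta\}$ has at least $\beta\deg(u)$ elements.
\end{lemma}
\begin{proof}
At least $\eps|E|/2\ge\eps nd/4$ edges have overlap at most $1-\eps/2$. Write each of them as $uv$ with $\deg(v)\le\deg(u)$, breaking ties arbitrarily, and call $v$ a \emph{partner} of $u$. Call a node \emph{rich} if it has at least $\eps d/8$ partners. No node has more than $Kd$ partners, so at least $\eps n/(8K)$ nodes are rich.

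There is a set $F$ such that every node has at most $2K\delta d$ neighbors in $F$ and every rich node has at least $\eps\delta d/16$ partners in $F$. To see this, put each node in $F$ independently with probability $\delta$. By the Chernoff bound, the requirements at a given node fail with probability $\exp(-\Omega(d^{2/3}))$. This event is mutually independent of all but at most $(Kd)^2$ of the others, so the Lov\'asz Local Lemma~\cite{AS} applies.

Fix $F$, let $\gamma=\delta/(6\sqrt K)$, and apply Lemma~\ref{lem:signs} to the vectors $a_v=\gamma\one_{N(v)}$, $v\in F$. Its hypothesis holds because $\gamma^2\cdot2K\delta d=1/18$. Let $v\in F$ be a partner of $u$. The vector $b=\one_{N(v)}/\deg(v)-\one_{N(u)}/\deg(u)$ is non-negative on $N(v)$, and
\[
\langle b,a_v\rangle=\gamma(1-\omega(uv))\ge\gamma\eps/2\ge2\beta .
\]
Since $\langle b,z\rangle=\bar z(v)-\bar z(u)$, we get $\Pr[v\in B_u]\ge1/8$.

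For a rich node $u$, the fraction of its partners in $F$ that lie in $B_u$ thus has mean at least $1/8$. So this fraction is at least $1/16$ with probability at least $1/16$, and in that case $|B_u|\ge\eps\delta d/256\ge\beta\deg(u)$. Some $z$ achieves this for at least a sixteenth of the rich nodes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Fix $z$ and $U$ from Lemma~\ref{lem:slope}. Give each node $w$ an independent time $t_w$, uniform in $[-3-z_w,\,3-z_w]$. The times are almost surely distinct. Let $e_v(s)$ be the number of neighbors $w$ of $v$ with $t_w<s$. For $|s|\le2$,
\begin{equation}\label{eq:mean}
\Pr[t_w<s]=\frac12+\frac{s+z_w}{6},\qquad
\E\,e_v(s)=\deg(v)\Bigl(\frac12+\frac{s+\bar z(v)}{6}\Bigr).
\end{equation}
Scan the nodes by increasing time, and select a node if it is not in the closure of the nodes already selected. Let $S^+$ be the selected set, and define $S^-$ in the same way using decreasing time. Both sets have closure $V$. When a node is scanned, the current closure contains all nodes scanned before it. Hence $u\notin S^+$ if $e_u(t_u)>\deg(u)/2$, and $u\notin S^-$ if $e_u(t_u)<\deg(u)/2$. We show that few nodes lie in both sets, while many lie in neither.

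\smallskip\noindent\emph{Nodes in both sets.}
Such a node $u$ has $e_u(t_u)=\deg(u)/2$. Let $\tau=d^{-2/5}$. The probability that $|t_u+\bar z(u)|\le\tau$ is at most $\tau/3$. Given any other value $s$ of $t_u$, the mean of $e_u(s)$ differs from $\deg(u)/2$ by at least $\tau\deg(u)/6$, by~\eqref{eq:mean} and monotonicity in $s$. Hoeffding's inequality gives
\[
\Pr[u\in S^+\cap S^-]\le\tau/3+\exp(-\tau^2d/18)=O(d^{-2/5}).
\]

\smallskip\noindent\emph{Nodes in neither set.}
Let $u\in U$. With probability $\beta/24$ we have $t_u+\bar z(u)\in[-\beta/2,-\beta/4]$. Condition on such a value $t_u=s$, and note that $-2\le s\le1$. By~\eqref{eq:mean}:
\begin{enumerate}
\item $e_u(s)$ has mean between $(\frac12-\frac\beta{12})\deg(u)$ and $(\frac12-\frac\beta{24})\deg(u)$;
\item the number of $v\in B_u$ with $t_v>s$ has mean at least $|B_u|/6\ge\beta\deg(u)/6$;
\item for each $v\in B_u$, $e_v(s)$ has mean at least $(\frac12+\frac\beta{12})\deg(v)-1$, where the last term accounts for the conditioning on $t_u$.
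\end{enumerate}
Allow a deviation of $\beta\deg(u)/48$ in the first two counts, and of $\beta\deg(v)/48$ in each count of the third kind. There are at most $Kd+2$ counts. By Hoeffding's inequality, each deviates by more than its allowance with probability at most $2\exp(-2\beta^2d/48^2)=\exp(-\Omega(d^{1/3}))$. So with probability at least $1/2$ none does.

Suppose this is the case. Then $e_u(s)<\deg(u)/2$, so $u\notin S^-$. Every $v\in B_u$ has $e_v(s)>\deg(v)/2$, so it already belongs to the closure when the increasing scan reaches $u$, even if $t_v>s$. At that moment the number of neighbors of $u$ in the closure is at least the sum of the first two counts, which is at least
\[
\Bigl(\frac12-\frac{5\beta}{48}+\frac{7\beta}{48}\Bigr)\deg(u)>\frac{\deg(u)}2 .
\]
Hence $u\notin S^+$ as well. We conclude that $\Pr[u\notin S^+\cup S^-]\ge\beta/48$.

\smallskip
Summing over all nodes,
\[
\E\bigl(|S^+|+|S^-|\bigr)\le n+O(nd^{-2/5})-\beta|U|/48=n-\Omega(nd^{-1/3}).
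\]
For some choice of the times, the smaller of $S^+$ and $S^-$ is as required.
\end{proof}

Proposition~\ref{prop:sparse} applies, for example, to all triangle-free regular graphs of large degree. For random regular graphs it gives the correct second-order term.

\begin{cor}
There is a constant $d_0$ such that, for $d_0\le d\le n/2$ with $nd$ even, the following holds with probability tending to $1$ as $n\to\infty$. In a uniformly random $d$-regular graph, the smallest set with closure $V$ has size $n/2-\Theta(n/d^{1/3})$.
\end{cor}
\begin{proof}
Assume~\eqref{eq:gap}. Since $\operatorname{tr}A^2=nd$, the average overlap is $\operatorname{tr}(A^3)/(nd^2)\le d/n+L/\sqrt d$, which is at most $3/4$ for large $d_0$. Proposition~\ref{prop:sparse} gives the upper bound on the size. A set with closure $V$ is winning, so Lemma~\ref{lem:spec} gives the lower bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cons}}
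Let $\eps=1/(8K^2)$. By Proposition~\ref{prop:sparse}, we may assume that the average overlap exceeds $1-\eps$. Every edge $uv$ has $|N(v)\setminus N(u)|\le Kd(1-\omega(uv))$. Therefore
\[
\sum_u\partial N(u)=\sum_u\sum_{v\in N(u)}|N(v)\setminus N(u)|<2Kd\,\eps|E|\le nd^2/8 .
\]
For any set $T$ with $|T|\le n/2$ we have $\sum_u|N(u)\setminus T|\ge nd/2$. So some node $u$ satisfies
\[
\partial N(u)<\frac d4\,|N(u)\setminus T| .
\]
Start with $T=\emptyset$ and keep adding such a neighborhood to $T$ as long as $|T|<\delta n/3$. Each step enlarges $T$, and $\partial$ is subadditive. We end with
\[
\delta n/3\le|T|\le\delta n/3+Kd,\qquad \partial T\le d|T|/4 .
\]
Let $Z=\cl(T)$. Since updates decrease the boundary, $\partial Z\le d|T|/4$. In each of two cases we finish with the random-order argument of~\cite{ABW}.

\smallskip\noindent\emph{Case $|Z|>3|T|$.}
Order $V$ uniformly at random, and let $Q$ be the set of nodes $v$ preceded by at most $\deg(v)/2$ of their neighbors. Then $\cl(Q)=V$, and each node lies in $Q$ with probability at most $1/2+1/d$. The closure of $S=T\cup(Q\setminus Z)$ contains $Q$, so it equals $V$. Moreover,
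\[
\E|S|\le|T|+\frac{n-3|T|}2+\frac nd=\frac n2-\frac{|T|}2+\frac nd .
\]

\smallskip\noindent\emph{Case $|Z|\le3|T|$.}
Let $Y=V\setminus Z$, so $|Y|\ge n-\delta n-3Kd$. As $Z$ is a closure, every node of $Y$ has at least half of its neighbors in $Y$. Order $Y$ uniformly at random, and let $S$ be the set of nodes $v\in Y$ preceded by at most $\deg(v)/2$ of their neighbors in $Y$. Updating the nodes of $Y\setminus S$ in this order leads from $S$ to $Y$. No node of $Y$ is unhappy in a profile that contains $Y$, so further updates lead to a stable profile that contains $Y$. For $v\in Y$,
\[
\Pr[v\in S]\le\frac{\deg(v)/2+1}{W(v,Y)+1}=\frac12+\frac{W(v,Z)+1}{2(W(v,Y)+1)}\le\frac12+\frac{W(v,Z)+1}{d}.
\]
Hence
\[
\E|S|\le\frac{n-|T|}2+\frac{\partial Z+n}{d}\le\frac n2-\frac{|T|}4+\frac nd .
\]

In both cases some outcome has $|S|\le n/2-\delta n/12+n/d$, which is at most $n/2-\delta n/24$ for large $d$. \qed

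\section{Conclusions and Open Problems}
We have determined the order of the largest lead that majority dynamics can subvert. It is given by the degrees up to $\sqrt n$, and by the swing number in general. Among $d$-regular graphs with $d\le n/2$, the most resistant ones protect leads above order $n/d^{1/3}$, and no graph does better.

Our bounds lose constant factors, and it would be interesting to find the sharp ones. Corollary~\ref{cor:main} and Theorem~\ref{thm:easy} estimate $\min\{\mu(G),\sqrt n\}$ from the degrees alone. We do not know whether $\mu(G)$ itself can be approximated within a constant factor in polynomial time, or whether deciding $\mu(G)\ge k$ is fixed-parameter tractable in $k$. Finally, does a version of Theorem~\ref{thm:cons} hold for all graphs of large minimum degree and maximum degree $o(n)$, with no bound on the ratio between the two?

\end{document}
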